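\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Many valencies and four eigenvalues: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Caen asked whether a connected graph with three distinct eigenvalues can have more than three distinct valencies. Van Dam, Koolen, and Xia used regular two-graphs to show that with four distinct eigenvalues the number of valencies is unbounded. We prove their theorem by writing down a split graph and evaluating one determinant. Small changes to this graph give their results on five eigenvalues. We also give a short proof of their version with a prescribed induced subgraph on $n$ vertices, and lower the number of vertices in it from $2^{n+2}$ to $4n^2$.
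\end{abstract}

\section{Introduction}

A question of De Caen (see \cite[Problem 9]{Dom}) asks whether a connected graph whose adjacency matrix has three distinct eigenvalues can have more than three distinct valencies. Van Dam, Koolen, and Xia \cite[Thm.~5.2]{DKX} showed that with one more eigenvalue there is no bound at all: connected non-bipartite graphs with four distinct eigenvalues can have arbitrarily many valencies. They embed a graph with many valencies in a symplectic graph by a theorem of Vu \cite{Vu}, and apply Seidel switching. They then determine which graphs in a regular two-graph are disconnected, are bipartite, or have only three eigenvalues. The same construction was later used for graphs with two main eigenvalues \cite{HKLQ}.

Goldberg, Kirkland, Varghese, and Vijayakumar \cite[Thm.~6.2]{GKVV} found another source of graphs with four eigenvalues. Take a design in which each point is in $\lambda^2$ blocks and each pair of points is in $\lambda$ blocks, and make the points into a clique in the incidence graph. The resulting graph is split, that is, its vertex set is the union of a clique and a coclique. Their examples have at most three valencies, and they asked \cite[Question~7.1]{GKVV} whether the number of valencies of a split graph with diameter three and four eigenvalues is bounded.

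In this paper, we observe that the nonempty subsets of a set form such a design once the singletons are repeated often enough. This answers the latter question in the negative, and it gives a proof of the theorem of Van Dam, Koolen, and Xia in two paragraphs (Section~\ref{sec:four}). Their two theorems on five eigenvalues follow from the same computation (Section~\ref{sec:five}).

The graphs of \cite[Thm.~5.1]{DKX} have the additional property that they contain a given graph on $n$ vertices as an induced subgraph, and have at most $2^{n+2}$ vertices. Split graphs cannot do this in general, so in Section~\ref{sec:induced} we give a separate short proof, with the better bound $4n^2$. It uses neither Vu's theorem nor the theory of two-graphs.

All proofs below are self-contained. We write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones vector. A general reference on graph spectra is the book by Brouwer and Haemers \cite{BH}.

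\section{Split graphs with four eigenvalues}\label{sec:four}

We start with the main theorem.

\begin{theorem}\label{thm:main}
Let $t$ be an integer. Then some connected non-bipartite graph has exactly four distinct eigenvalues and at least $t$ distinct valencies.
\end{theorem}

\begin{proof}
Let $n\geq\max\{t,3\}$ and $\lambda=2^{n-2}\geq 2$. Start with a complete graph on a set $X$ of $n$ vertices. For each nonempty subset of $X$, add a new vertex whose neighborhood is that subset. Then attach $\lambda^2-2\lambda$ further pendant vertices to each vertex of $X$. The resulting graph $\G$ is connected and contains a triangle, and the new vertices have valencies $1,2,\dots,n$.

Let $b>n$ be the number of new vertices. The adjacency matrix of $\G$ is
$$A=\begin{bmatrix} C&N\\ N^{\top}&0\end{bmatrix},$$
where $C=J-I$ and $N$ has size $n\times b$. Two vertices of $X$ lie together in $\lambda$ subsets. One vertex of $X$ lies in $2\lambda$ subsets, so it has $\lambda^2$ new neighbors in all. Thus $NN^{\top}=\lambda^2I+\lambda C$. Taking the Schur complement of the lower right block, we find for $x\neq0$ that
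\begin{align}
\det(xI-A)&=x^{b-n}\det(x^2I-xC-NN^{\top})\label{eq:schur}\\
&=x^{b-n}(x+\lambda)^n\det\big((x-\lambda)I-C\big).\notag
\end{align}
Because $C$ has eigenvalues $n-1$ and $-1$, the eigenvalues of $\G$ are the four numbers $\lambda+n-1>\lambda-1>0>-\lambda$.
\end{proof}

Note that the vertices of $X$ have valency $n-1+\lambda^2>n$, so $\G$ has exactly $n+1$ valencies. For $n=3$ we obtain a graph on ten vertices with valencies $1$, $2$, $3$, $6$ and spectrum $\{4^{(1)},1^{(2)},0^{(4)},-2^{(3)}\}$. Note also that $\G$ is a split graph of diameter three, which settles \cite[Question~7.1]{GKVV}.

The idea of taking a split graph with $NN^{\top}=\lambda^2I+\lambda C$ is due to Goldberg et al.\ \cite{GKVV}, and adjusting replication numbers with singleton blocks is a familiar device in design theory. What we add is the choice of a design with all block sizes, and the short computation \eqref{eq:schur}.

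\section{Graphs with five eigenvalues}\label{sec:five}

Equation \eqref{eq:schur} holds for every $C$ and $N$. By changing either of them slightly, we recover Theorems 2.1 and 3.1 of \cite{DKX}.

\begin{theorem}\label{thm:five}
Let $t\geq1$. Among the connected graphs with exactly five distinct eigenvalues, there is a bipartite one with at least $t$ distinct valencies, and a non-bipartite one with exactly $t$ distinct valencies.
\end{theorem}

\begin{proof}
Take the graph $\G$ of the previous proof, and delete the edges inside $X$. What remains is bipartite, and it is connected because one of the new vertices is adjacent to all of $X$. The valencies $1,\dots,n$ still occur. The eigenvalues $\lambda^2+\lambda(n-1)$ and $\lambda^2-\lambda$ of $NN^{\top}$ are distinct and positive. By \eqref{eq:schur} with the upper left block replaced by $0$, the graph has as eigenvalues their four square roots and $0$.

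Next, keep the edges inside $X$, and attach one more pendant vertex to each vertex of $X$. This adds $I$ to $NN^{\top}$. By \eqref{eq:schur}, the eigenvalues are now $0$ and the roots of
$$f_\theta(x)=(x+\lambda)(x-\lambda-\theta)-1,\qquad \theta\in\{n-1,-1\}.$$
Each $f_\theta$ has a positive and a negative root, because $f_\theta(0)<0$. The two polynomials have no common root, because they differ by $n(x+\lambda)$ and $f_\theta(-\lambda)=-1$. So this graph has five eigenvalues and $n+1$ valencies, where $n\geq3$ is arbitrary. This covers $t\geq4$.

For $t=1$ take the $9$-cycle. For $t=2$ and $t=3$ take the house (a pentagon with a chord) and the bull (a triangle with pendant edges at two vertices). Their characteristic polynomials $x(x+2)(x^3-2x^2-2x+2)$ and $x(x^2-x-3)(x^2+x-1)$ have no repeated roots.
\end{proof}

\section{Graphs with four eigenvalues and a given subgraph}\label{sec:induced}

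To prescribe an induced subgraph, we will use graphs for which $J-2A$ is a Hadamard matrix. These lie in regular two-graphs, so the following lemma is a special case of the results in \cite[\S4]{DKX}. In this case it can be read off from a single equation.

\begin{lemma}\label{lem:hadamard}
Let $\G$ be a graph on $v\geq16$ vertices with at least three distinct valencies. Suppose that any two rows of its adjacency matrix $A$ differ in exactly $v/2$ positions. Then $\G$ is connected and non-bipartite, and it has exactly four distinct eigenvalues.
\end{lemma}

\begin{proof}
Let $k_u$ be the valency of $u$. Rows $u$ and $w$ differ in $k_u+k_w-2(A^2)_{uw}$ positions, so
\begin{equation}\label{eq:common}
(A^2)_{uw}=\tfrac12(k_u+k_w)-\tfrac14v\qquad\text{for }u\neq w.
\end{equation}
Suppose that $\G$ is disconnected or bipartite. Then the vertex set splits into two nonempty parts such that vertices in different parts have no common neighbors. By \eqref{eq:common}, the valencies of any two such vertices add up to $v/2$. Hence the valency is constant on each part, which is a contradiction.

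Put $\theta=\frac12\sqrt v\geq2$ and $z_u=\frac12k_u-\frac18v$. From \eqref{eq:common} and $(A^2)_{uu}=k_u$ we obtain
$$A^2-\theta^2I=z\one^{\top}+\one z^{\top}.$$
The vectors $z$ and $\one$ are linearly independent because $\G$ is not regular. So the right-hand side has rank two, with one positive and one negative eigenvalue. Thus $A$ has eigenvalues $\rho_1$ and $\rho_2$ with $|\rho_1|>\theta>|\rho_2|$, and each of its other $v-2$ eigenvalues is $\theta$ or $-\theta$. Both signs occur. Indeed, otherwise $\tr A=0$ and $|\rho_1|<v$ give $(v-2)\theta=|\rho_1+\rho_2|<v+\theta$, and hence $2(v-3)<v$, which is false.
\end{proof}

We can now prove \cite[Thm.~5.1]{DKX} with a quadratic bound.

\begin{theorem}\label{thm:induced}
Every graph $\Delta$ on $n$ vertices with $t\geq3$ distinct valencies is an induced subgraph of a connected non-bipartite graph with exactly four distinct eigenvalues, at least $t$ distinct valencies, and at most $4n^2\leq2^{n+2}$ vertices.
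\end{theorem}

\begin{proof}
The valencies $0$ and $n-1$ cannot both occur in $\Delta$, so $n\geq4$, and hence $4n^2\leq2^{n+2}$. Choose $m=2^r$ with $n<m\leq2n$, and label the vertices of $\Delta$ by distinct nonzero vectors of $V=\mathrm{GF}(2)^r$. For $x,p\in V$, let $a(x,p)=1$ if $x$ and $p$ are adjacent vertices of $\Delta$, and $a(x,p)=0$ otherwise. Let $e(0)=1$, and $e(y)=0$ for $y\neq0$. Define $\G$ on $V\times V$ by joining $(x,y)$ and $(p,q)$ if
\begin{equation}\label{eq:rule}
a(x,p)+x\cdot q+p\cdot y+e(y)+e(q)=1\quad\text{in }\mathrm{GF}(2).
\end{equation}
The left-hand side is symmetric in the two vertices and vanishes if they coincide. So $\G$ is a graph, and it has $m^2$ vertices, with $16\leq m^2\leq4n^2$.

The vertices $(x,0)$ and $(p,0)$ are adjacent precisely if $a(x,p)=1$, so $\Delta$ is an induced subgraph. Let $x$ be a vertex of $\Delta$, with valency $d_x$. For $q\neq0$, the vertices $(x,0)$ and $(p,q)$ are adjacent precisely if $x\cdot q=a(x,p)$. Because $x\neq0$, it follows that $(x,0)$ has $m/2+1$ neighbors in $\{p\}\times V$ if $a(x,p)=1$, and $m/2-1$ otherwise. Its valency is therefore $m(m/2-1)+2d_x$, and so $\G$ has at least $t$ valencies.

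Finally, the rows of two distinct vertices $(x,y)$ and $(x',y')$ differ in column $(p,q)$ precisely if
$$(x+x')\cdot q+(y+y')\cdot p+a(x,p)+a(x',p)+e(y)+e(y')=1.$$
If $x\neq x'$, then for each $p$ this holds for half of the vectors $q$. If $x=x'$, then $y\neq y'$ and the terms with $a$ cancel, so for each $q$ it holds for half of the vectors $p$. Hence Lemma~\ref{lem:hadamard} applies.
\end{proof}

The terms $x\cdot q+p\cdot y$ in \eqref{eq:rule} form the symplectic form that is used in \cite{DKX}. The terms $e(y)+e(q)$ amount to Seidel switching, and the idea of switching to carry over the valencies of $\Delta$ also comes from \cite{DKX}. The term $a(x,p)$ takes the place of Vu's theorem. It complements whole blocks of the adjacency matrix, a freedom that is known from the constructions of strongly regular graphs by Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF02}. Fon-Der-Flaass \cite{FDF05} also showed that every graph on $n$ vertices is an induced subgraph of a strongly regular graph on fewer than $4n^2$ vertices. Theorem~\ref{thm:induced} is a non-regular counterpart of that result.

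As an example, let $\Delta$ have vertices $1,\dots,t+1$, with distinct $i$ and $j$ adjacent if $i+j>t+1$. Its valencies are $1,\dots,t$. So for $t\geq3$, the graph in Theorem~\ref{thm:main} can be taken to have at most $4(t+1)^2$ vertices.

\section{Graphs with three eigenvalues}

Neither construction reaches De Caen's question. The split graphs of Section~\ref{sec:four} have diameter three, which forces at least four eigenvalues. For the graphs of Section~\ref{sec:induced}, Lemma~\ref{lem:hadamard} shows that a third valency already forces a fourth eigenvalue. To our knowledge the question is still open. For recent constructions of non-regular graphs with three eigenvalues, see Greaves and Yip \cite{GY}.

\end{document}
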